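\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\L{\mathscr{L}}
\def\W{\mathcal{W}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\def\Hh{H^1_{\mathrm{hyp}}}
\def\dhyp{\partial_{\mathrm{hyp}}}
\def\Tr{\operatorname{Tr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Comparison and resolutivity]{Short Proofs of Comparison and Resolutivity for Stationary Kramers-Fokker-Planck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

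\begin{abstract}
We give a short proof of the comparison principle of Avelin and Hou for the stationary Kramers-Fokker-Planck equation with rough coefficients. It uses one test function, built from a mollifier shifted along the characteristics, and needs no trace theorem. It also applies to unbounded solutions in Lipschitz product domains. From it we deduce their existence theorems by duality, and their theorems on Perron solutions by penalization. Resolutivity is obtained without differentiability of the diffusion matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the Dirichlet problem for the operator
\[
\L u:=\nabla_v\cdot(\mathbf A\nabla_vu)+\mathbf b\cdot\nabla_vu+Tu,\qquad T:=v\cdot\nabla_x,
\]
in the variable $\xi=(x,v)\in\R^n\times\R^n$, $n\ge1$.

\begin{assumption}
The symmetric matrix $\mathbf A$ and the vector field $\mathbf b$ are bounded and measurable on $\R^{2n}$. Moreover, $\mathbf A\ge\lambda\mathbf I$ for some $\lambda>0$, and $\nabla_v\cdot\mathbf b\ge0$ in distributions. This is in force everywhere below.
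\end{assumption}

Operators of this type generate Langevin processes, and the Dirichlet problem describes their exit from a domain. The interior regularity theory for rough coefficients can be found in \cite{GIMV,GI,GM}. Boundary value problems for the evolution equation were studied by Zhu \cite{Zhu} and Silvestre \cite{Sil}. For the stationary equation, Avelin and Hou \cite{AH} proved a comparison principle and the existence of weak solutions in product domains. On this basis they developed Perron's method in bounded open sets. Our purpose is to simplify the proofs of these results.

\subsection{The trace problem}
Formally, comparison follows by testing the equation for the difference $h$ of two solutions with $h_+$. The obstacle is the integration by parts in $\pair{Th,h_+}$, because the boundary values of $h$ are poorly controlled at grazing velocities.

The established remedy is the renormalized Green's formula, which goes back to \cite{DL,Mis00,Mis10}. In \cite{AH} one mollifies with a shift along the normal, estimates the resulting commutator, and obtains density of smooth functions. Silvestre's weighted trace estimate then gives the formula. This requires a $C^{1,1}$ position domain. In Lipschitz domains $h$ is assumed bounded, and uniqueness without boundedness is left open. For the evolution equation, \cite{Zhu} treats Lipschitz domains through an additional approximation of the normal, and refers to a monotonicity argument of \cite{Mis10} for unbounded solutions.

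More recently, Niebel and Valentini \cite{NV} proved the natural trace estimate for bounded velocities in $C^{1,1/2}$ domains, and showed that it can fail in rougher ones. Using weighted estimates from that paper, Valentini \cite{Val} obtains well-posedness for bounded velocity models in $C^{1,1/3}$ domains, and records the Lipschitz case as open.

\section{Novelty and contributions}

The central result of \cite{AH} is the comparison principle, Theorem~\ref{t3} below. Our observation is that it needs only the \emph{sign} of $\pair{Th,h_+}$, and that the sign is visible if the mollifier is shifted along $v$ instead of along the normal. This mollifier commutes with $T$. Away from grazing velocities, each boundary term it produces either vanishes or has the right sign, so boundary values never have to converge. The commutator estimate, the density theorem, the trace theorem and the renormalized Green's formula are all replaced by Lemma~\ref{key}. Shifted mollifiers are classical \cite{LP,Mis00}, and so is testing with a bounded function of the mollified solution \cite{DL}. Our shift is the kinetic analogue of the Steklov average of parabolic theory.

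We also reprove the other four theorems of \cite{AH}, keeping their numbering. For existence we use the viscous approximation of \cite{Zhu,AH}. It is stable, and it converges for data that come from $H^1$ functions. Lemma~\ref{key} shows that such data are dense, which gives strong convergence for all data. The Lions-Lax-Milgram theorem is not needed. The appendix justifies the reduction to zero lateral data in Theorem~\ref{t1}, which \cite{AH} makes without proof. Nothing else depends on the appendix.

For Perron's method, \cite{AH} combines the boundary regularity theory of \cite{Zhu}, a strong maximum principle on attainable sets, and harmonic modifications as in \cite{KL}. We use instead a single penalized equation. As in \cite{AH}, continuous data are approximated by differences of supersolutions. Ours are not given by explicit formulas, so the hypothesis of \cite{AH} that $\partial_{v_i}a_{ij}$ be bounded can be dropped. The oscillation decay in Lemma~\ref{pen} is the usual argument under an exterior measure condition; compare \cite{Sil,Zhu}. The use of an exhaustion and of semicontinuous data goes back to Wiener \cite{Wie} and Brelot \cite{Bre}.

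Theorems~\ref{t1}--\ref{t3} use only textbook analysis. Theorems~\ref{t4} and~\ref{t5} also use interior estimates from \cite{GM}, the paper on which \cite{AH} relies for interior regularity. No result of \cite{AH} is used.

\section{Main results}

\begin{assumption}
A \emph{product domain} is a set $D=U\times V$, where $U,V\subset\R^n$ are bounded Lipschitz domains. Connectedness will play no role.
\end{assumption}

Let $\n$ be the outer unit normal of $U$, and set
\[
\Gamma:=\partial U\times V,\qquad \Gamma_\pm:=\Gamma\cap\{\pm v\cdot\n>0\},\qquad
\dhyp D:=\overline{(\Gamma\cap\{v\cdot\n\ge0\})\cup(U\times\partial V)}.
\]
We write $L^2_\n$ for $L^2$ with respect to $|v\cdot\n|\,dS$, and $\Tr_v$ for the trace on $U\times\partial V$. Norms without a subscript are those of $L^2(D)$. Let $X:=L^2(U;H^1_0(V))$, with norm $\norm{\nabla_vu}$, and let $\pair{\cdot,\cdot}$ be its pairing with $X'=L^2(U;H^{-1}(V))$. Put
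\[
\Hh(D):=\{u\in L^2(U;H^1(V)):Tu\in X'\}.
\]
A function $u\in L^2(U;H^1(V))$ lies in $\Hh(D)$ exactly when $\L u\in X'$. In that case, for $\varphi\in X$,
\[
\pair{-\L u,\varphi}=a(u,\varphi)-\pair{Tu,\varphi},\qquad
a(u,\varphi):=\int_D\mathbf A\nabla_vu\cdot\nabla_v\varphi-(\mathbf b\cdot\nabla_vu)\varphi .
\]
Since $\nabla_v\cdot\mathbf b\ge0$, we have, first on $C_c^\infty(D)$ and then by density,
\begin{equation}\label{coer}
a(\varphi,\varphi)\ge\lambda\norm{\varphi}_X^2\qquad\text{for }\varphi\in X.
\end{equation}

\subsection{Existence and uniqueness of weak solutions}

\begin{definition}
A function $u_\Gamma$ on $\Gamma$ is a \emph{weak trace} of $u\in\Hh(D)$ if $(v\cdot\n)u_\Gamma$ is integrable on compact subsets of $\Gamma$ and
\begin{equation}\label{green}
\pair{Tu,\varphi}+\int_Du\,T\varphi=\int_\Gamma(v\cdot\n)u_\Gamma\varphi\,dS
\qquad\text{for all }\varphi\in C_c^\infty(\R^n\times V).
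\end{equation}
We call $u\in\Hh(D)$ a \emph{solution with data} $(f,g_1,g_2)$ if $-\L u=f$, $u-g_1\in X$, and $u$ has a weak trace equal to $g_2$ on $\Gamma_+$.
\end{definition}

A weak trace is unique on $\Gamma_+\cup\Gamma_-$, and for $u\in H^1(D)$ it is the usual trace. Two notions of boundary value occur in \cite{AH}: the function $\mathrm{tr}_x(u)$ in $C^{1,1}$ domains, and the second entry of a ``weak solution pair'' in Lipschitz domains. Formula \eqref{green} is the defining property of both, so our statements cover both.

\begin{theorem}\label{t1}
Let $\partial U$ be $C^{1,1}$. For all $f\in X'$, $g_1\in\Hh(D)$ and $g_2\in L^2_\n(\Gamma_+)$ there is a solution with data $(f,g_1,g_2)$.
\end{theorem}

The next theorem concerns the viscous problem
\begin{equation}\label{visc}
\begin{cases}
-\L u_\eps-\eps\Delta_xu_\eps=f&\text{in }D,\\
u_\eps=g_1&\text{on }U\times\partial V,\\
\eps\,\n\cdot\nabla_xu_\eps+(v\cdot\n)_+(u_\eps-g_2)=0&\text{on }\Gamma.
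\end{cases}
\end{equation}

\begin{theorem}\label{t2}
Let $D$ be any product domain, $f\in X'$, $g_1\in H^1(D)$ and $g_2\in L^2_\n(\Gamma_+)$. There is a solution $u$ with these data such that $u_\Gamma\in L^2_\n(\Gamma)$ and \eqref{green} holds for all $\varphi\in H^1(D)\cap X$. As $\eps\to0$, the weak solutions $u_\eps\in H^1(D)$ of \eqref{visc} tend to $u$ in $L^2(U;H^1(V))$, and their traces tend to $u_\Gamma$ in $L^2_\n(\Gamma_-)$. If $f=0$, $|\Tr_vg_1|\le M$ and $|g_2|\le M$, then
\[
\norm{u_\Gamma}_{L^\infty(\Gamma_-)}\le\norm{u}_{L^\infty(D)}\le M.
\]
\end{theorem}

\begin{theorem}[Comparison principle]\label{t3}
Let $D$ be any product domain, and let $u,w\in\Hh(D)$ have weak traces. Suppose that $-\L u\le-\L w$ in distributions, $u_\Gamma\le w_\Gamma$ on $\Gamma_+$, and $\Tr_vu\le\Tr_vw$. Then $u\le w$ a.e.\ in $D$. In particular, there is at most one solution with given data.
\end{theorem}

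Theorem~\ref{t3} is proved in Section~\ref{s:comp}, which can be read at once. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s:ex}.

\subsection{Perron's method}
Let $\Omega\subset\R^{2n}$ be a bounded open set. We use the terminology of \cite{AH}.

\begin{definition}
A continuous function $u$ is \emph{K-harmonic} if $\nabla_vu\in L^2_{\rm loc}$ and $\L u=0$. A lower semicontinuous $u:\Omega\to(-\infty,\infty]$, finite on a dense set, is \emph{K-superharmonic} if the following holds for every product domain $D\Subset\Omega$ with $\partial U\in C^{1,1}$: whenever $h\in C(\overline D)$ is K-harmonic in $D$ and $h\le u$ on $\dhyp D$, we have $h\le u$ in $D$. In that case $-u$ is \emph{K-subharmonic}.
\end{definition}

\begin{definition}
Let $g:\partial\Omega\to\R$ be bounded. Its \emph{upper class} $\mathscr U_g$ consists of the K-superharmonic functions $u$ that are bounded below and satisfy $\liminf_{\xi\to\xi_0}u(\xi)\ge g(\xi_0)$ for all $\xi_0\in\partial\Omega$. Its \emph{lower class} is $-\mathscr U_{-g}$. The Perron solutions are $\overline H_g:=\inf\mathscr U_g$ and $\underline H_g:=-\overline H_{-g}$. If they agree, $g$ is \emph{resolutive} and we write $H_g$ for both.
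\end{definition}

\begin{theorem}\label{t4}
For every bounded $g$, the functions $\overline H_g$ and $\underline H_g$ are K-harmonic in $\Omega$.
\end{theorem}

\begin{theorem}\label{t5}
Every $g\in C(\partial\Omega)$ is resolutive.
\end{theorem}

Both theorems are proved in Section~\ref{s:perron}.

\section{Preliminaries}

This section is needed only for Section~\ref{s:perron} and the appendix. Ordinary mollification in $x$ commutes with $T$. Hence, away from $\partial U$, it approximates any $u\in\Hh(D)$ by $H^1$ functions $u_j$, with $u_j\to u$ in $L^2_xH^1_v$ and $Tu_j\to Tu$ in $L^2_xH^{-1}_v$. Consequently
\begin{equation}\label{chain}
\int_D\Phi(u)\,T\varphi=-\pair{Tu,\Phi'(u)\varphi}
\end{equation}
if $\Phi\in C^2(\R)$ has bounded second derivative and $\varphi$ is Lipschitz with compact support in $D$.

Let $\W(\Omega)$ be the space of functions with $u,\nabla_vu\in L^2_{\rm loc}(\Omega)$ and $\L u\in L^\infty_{\rm loc}(\Omega)$. Put $Q_r:=(-r^2,0]\times B_{r^3}\times B_r$. Given $\xi_0=(x_0,v_0)$ and $0<r\le1$, define
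\[
\pi_r(t,y,w):=(x_0-r^2tv_0-r^3y,\;v_0+rw),\qquad C_r:=\pi_r(Q_1).
\]
The sets $C_r$ are open neighbourhoods shrinking to $\xi_0$, and $\pi_r(Q_\theta)=C_{\theta r}$. The function $F=u\circ\pi_r$ satisfies
\begin{equation}\label{evol}
\partial_tF+w\cdot\nabla_yF-\nabla_w\cdot\big((\mathbf A\circ\pi_r)\nabla_wF\big)-r(\mathbf b\circ\pi_r)\cdot\nabla_wF=-r^2(\L u)\circ\pi_r .
\end{equation}
This is the equation studied in \cite{GM}, with coefficient bounds independent of $r$ and $\xi_0$.

\begin{lemma}[Interior estimates, {\cite[Theorem 7 and Proposition 9]{GM}}]\label{holder}
Each $u\in\W(\Omega)$ has a locally H\"older continuous representative. If $\L u=0$, then on each compact subset of $\Omega$ a H\"older norm of $u$ and the $L^2$ norm of $\nabla_vu$ are at most $C\sup_\Omega|u|$, with $C$ and the exponent independent of $u$.
\end{lemma}

We always take the continuous representative. By the lemma, every bounded sequence of K-harmonic functions has a subsequence converging locally uniformly to a K-harmonic function. Also, if $u\in\W(\Omega)$ and $D\Subset\Omega$, then $u|_\Gamma$ is a weak trace of $u$, because the mollifications converge uniformly on $\overline D$.

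\begin{lemma}[Weak Harnack inequality]\label{harnack}
There are $\zeta,C>0$, $\theta\in(0,1)$ and a cylinder $Q^-=I\times B_{\theta^3}\times B_\theta\subset Q_1$, independent of $r$ and $\xi_0$, with the following property. Let $u\in\W(\Omega)$ be nonnegative in $C_r\Subset\Omega$, let $m\ge0$, and suppose that $\L u\le0$ a.e.\ in $C_r\cap\{u<m\}$. Then
\[
\Big(\int_{Q^-}\min(u\circ\pi_r,m)^\zeta\Big)^{1/\zeta}\le C\inf_{C_{\theta r}}u .
\]
\end{lemma}

\begin{proof}
By \cite[Definition 1 and Theorem 5]{GM}, the inequality $\norm{F}_{L^\zeta(Q^-)}\le C\inf_{Q_\theta}F$ holds for every nonnegative $F\in L^\infty_tL^2_{y,w}\cap L^2_{t,y}H^1_w$ on $Q_1$ with the following property: for each concave nondecreasing $\Psi\in C^2$ with $\Psi',\Psi''$ bounded, $\Psi(F)$ is a distributional supersolution for the operator in \eqref{evol}. We check this for $F=\min(u\circ\pi_r,m)$. By \eqref{chain},
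\[
\L\Phi(u)=\Phi'(u)\L u+\Phi''(u)\mathbf A\nabla_vu\cdot\nabla_vu\le0\quad\text{in }C_r
\]
if $\Phi$ is smooth, concave, nondecreasing and constant on $[m,\infty)$. One-sided mollification approximates $\Psi(\min(\cdot,m))$ uniformly by such $\Phi$, with $\Phi'$ uniformly bounded, and the inequality passes to the limit.
\end{proof}

\section{The sign of the transport term and the proof of Theorem \ref{t3}}\label{s:comp}

\begin{lemma}\label{key}
Let $h\in\Hh(D)$ have a weak trace with $h_\Gamma\le0$ on $\Gamma_+$, and let $h_+\in X$. Then $\pair{Th,h_+}\le0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $0\le\rho\in C_c^\infty(B_\delta)$ with $\int\rho=1$. For $w\in L^2(\R^n\times V)$ and $\eps\ne0$, put
\[
M_\eps w(x,v):=\int_{\R^n}w(x+\eps z,v)\,\rho(z-v)\,dz .
\]
For each $v$ this is a mollification in $x$, and its adjoint is $M_{-\eps}$. Thus $M_\eps w\to w$ in $L^2$ as $\eps\to0$, and $\int w\,TM_{-\eps}\psi=-\int\psi\,TM_\eps w$ for $w,\psi\in L^2$. A derivative in $v$ falls either on $w$ or on $\rho$, so $M_\eps$ is bounded on $L^2(\R^n;H^1(V))$ uniformly in $\eps$.

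Fix also $k>0$ and $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$. Define $\beta$ by $\beta(0)=0$ and $\beta'(s)=(k-|s-k|)_+$, so that $0\le\beta\le k^2$ and $0\le\beta'\le k$. Extend $h$ by zero for $x\notin U$, and for $\eps>0$ set
\[
h_\eps:=M_\eps h,\qquad \varphi_\eps:=M_{-\eps}\big(\mathbf 1_U\,\eta\,\beta'(h_\eps)\big).
\]
The function $\varphi_\eps$ is smooth in $x$, lies in $H^1$, has compact support in $\R^n\times V$, and satisfies $0\le\varphi_\eps\le k\eta$. By mollification in $v$ and dominated convergence, it is admissible in \eqref{green}. Since $-\int_Dh\,T\varphi_\eps=\int_D\eta\,T\beta(h_\eps)$, the divergence theorem gives
\begin{equation}\label{main}
\pair{Th,\varphi_\eps}=\int_\Gamma(v\cdot\n)\big(\eta\,\beta(h_\eps)+h_\Gamma\,\varphi_\eps\big)\,dS .
\end{equation}

By Rademacher's theorem, $\partial U$ has a tangent plane at almost every $x\in\partial U$. Fix such an $x$, and let $z$ range over $B_\delta(v)$.
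\begin{itemize}
\item If $v\cdot\n>\delta$, then all points $x+\eps z$ lie outside $U$ for small $\eps$. So $h_\eps(x,v)=0$, and the integrand in \eqref{main} equals $(v\cdot\n)h_\Gamma\varphi_\eps\le0$.
\item If $v\cdot\n<-\delta$, then all points $x-\eps z$ lie outside $U$ for small $\eps$. So $\varphi_\eps(x,v)=0$, and the integrand equals $(v\cdot\n)\eta\beta(h_\eps)\le0$.
\end{itemize}
The integrand is dominated by the integrable function $\eta|v\cdot\n|(k^2+k|h_\Gamma|)$. On the left of \eqref{main}, $\varphi_\eps$ is bounded in $X$ and tends to $\eta\beta'(h)$ in $L^2$, hence weakly in $X$. Fatou's lemma yields
\[
\pair{Th,\eta\beta'(h)}\le\int_{\Gamma\cap\{|v\cdot\n|\le\delta\}}\eta\,|v\cdot\n|\,(k^2+k|h_\Gamma|)\,dS .
\]
The right side tends to zero with $\delta$. Letting $k\to\infty$ afterwards, we get $\pair{Th,\eta h_+}\le0$. Finally, let $\eta\to1$ through cutoffs with $|\nabla\eta|\le C/\operatorname{dist}(v,\partial V)$. By Hardy's inequality in $V$, $\eta h_+\to h_+$ in $X$.
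\end{proof}

\subsection{Proof of Theorem \ref{t3}}
The function $h=u-w$ satisfies the hypotheses of Lemma~\ref{key}. By density, $\pair{-\L h,\varphi}\le0$ for all $0\le\varphi\in X$. Taking $\varphi=h_+$ and using \eqref{coer}, we obtain
\[
\lambda\norm{h_+}_X^2\le a(h_+,h_+)=a(h,h_+)\le\pair{Th,h_+}\le0 .
\]
Hence $h_+=0$. \qed

\section{Existence of weak solutions}\label{s:ex}

We first note that, for $h\in\Hh(D)\cap X$ with a weak trace,
\begin{equation}\label{sign}
\pair{Th,h}\le0\ \text{ if }h_\Gamma=0\text{ on }\Gamma_+,\qquad
\pair{Th,h}\ge0\ \text{ if }h_\Gamma=0\text{ on }\Gamma_- .
\end{equation}
The first inequality is Lemma~\ref{key} applied to $h$ and $-h$. The second follows from it by the reflection $v\mapsto-v$.

\subsection{Proof of Theorem \ref{t2}}
Let $Z:=H^1(D)\cap X$ and $\mathcal F:=X'\times L^2_\n(\Gamma_+)$. An element $d=(f,g)\in\mathcal F$ acts on $Z$ by $d(\varphi):=\pair{f,\varphi}+\int_{\Gamma_+}(v\cdot\n)g\varphi\,dS$. Put
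\[
E_\eps(u,\varphi):=\eps\int_D\nabla_xu\cdot\nabla_x\varphi+a(u,\varphi)-\int_D\varphi\,Tu+\int_{\Gamma_+}(v\cdot\n)u\varphi\,dS .
\]
The weak form of \eqref{visc} is that $u_\eps-g_1\in Z$ and $E_\eps(u_\eps,\cdot)=(f,g_2)$ on $Z$.

\emph{Stability.} For $z\in Z$ let $\norm{z}_*^2:=\norm{z}_X^2+\norm{z}_{L^2_\n(\Gamma)}^2$. We have
\[
E_\eps(z,z)=\eps\norm{\nabla_xz}^2+a(z,z)+\tfrac12\norm{z}^2_{L^2_\n(\Gamma)} .
\]
By \eqref{coer} and the Lax-Milgram theorem, each $d\in\mathcal F$ determines a unique $S_\eps d\in Z$ with $E_\eps(S_\eps d,\cdot)=d$. Suppose more generally that $z\in Z$ and $w\in H^1(D)$ satisfy $E_\eps(z,\varphi)=d(\varphi)-\eps\int_D\nabla_xw\cdot\nabla_x\varphi$ for all $\varphi\in Z$. The choice $\varphi=z$ gives
\begin{equation}\label{stab}
\sqrt\eps\,\norm{\nabla_xz}+\norm{z}_*\le C\big(\norm{d}_{\mathcal F}+\sqrt\eps\,\norm{\nabla_xw}\big),
\end{equation}
with $C$ independent of $\eps$. In particular, $\norm{S_\eps d}_*\le C\norm{d}_{\mathcal F}$.

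\emph{A dense set of data.} For $w\in H^1(D)$ let $Pw:=(-\L w,w|_{\Gamma_+})\in\mathcal F$. Then $E_\eps(w,\varphi)=Pw(\varphi)+\eps\int_D\nabla_xw\cdot\nabla_x\varphi$. So \eqref{stab} gives $\norm{S_\eps Pw-w}_*\to0$ for every $w\in Z$.

We claim that $P(Z)$ is dense in $\mathcal F$. Suppose that $(\psi,\gamma)\in X\times L^2_\n(\Gamma_+)$ annihilates it, that is,
\[
a(w,\psi)-\int_D\psi\,Tw+\int_{\Gamma_+}(v\cdot\n)\gamma w\,dS=0\qquad\text{for all }w\in Z.
\]
Taking $w\in C_c^\infty(D)$ shows that $T\psi=-a(\cdot,\psi)\in X'$. The identity then says that $\gamma\mathbf 1_{\Gamma_+}$ is a weak trace of $\psi$. By \eqref{sign}, $a(\psi,\psi)=-\pair{T\psi,\psi}\le0$. Thus $\psi=0$, hence $\gamma=0$, and the claim follows.

\emph{The limit.} By stability and density, $S_\eps d$ is Cauchy for $\norm{\cdot}_*$ as $\eps\to0$, for every $d\in\mathcal F$. The solution $u_\eps$ of \eqref{visc} exists by the Lax-Milgram theorem. With $d=(f,g_2)-Pg_1$, estimate \eqref{stab} shows that $\norm{u_\eps-g_1-S_\eps d}_*\to0$ and that $\sqrt\eps\,\nabla_xu_\eps$ is bounded in $L^2$. Hence $u_\eps\to u$ in $L^2(U;H^1(V))$ with $u-g_1\in X$, and the traces converge in $L^2_\n(\Gamma_-)$. Define $u_\Gamma$ to be their limit on $\Gamma_-$, and $g_2$ on $\Gamma_+$. Integrating $\varphi\,Tu_\eps$ by parts and letting $\eps\to0$, we find
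\[
a(u,\varphi)+\int_Du\,T\varphi=\pair{f,\varphi}+\int_\Gamma(v\cdot\n)u_\Gamma\varphi\,dS\qquad\text{for all }\varphi\in Z.
\]
This says that $-\L u=f$ and that \eqref{green} holds on $Z$.

\emph{The bounds.} Comparison with the constants $\pm M$ gives $|u|\le M$. Next, take a chart in which $U=\{x_n>\kappa(x')\}$, and let $\varphi\in C_c^\infty(\R^n\times V)$ be supported over it. Insert $\varphi\,(1-j(x_n-\kappa))_+$ in \eqref{green}. These functions tend to zero in $X$ as $j\to\infty$, and $\n\,dS=(\nabla\kappa,-1)\,dx'dv$. Therefore
\[
\Big|\int_\Gamma(v\cdot\n)u_\Gamma\varphi\,dS\Big|
=\lim_{j\to\infty}\Big|\,j\int_{\{0<x_n-\kappa<1/j\}}u\varphi\;v\cdot(\nabla\kappa,-1)\Big|
\le\norm{u}_{L^\infty}\int_\Gamma|v\cdot\n||\varphi|\,dS .
\]
It follows that $|u_\Gamma|\le\norm{u}_{L^\infty}$ on $\Gamma_-$. \qed

\subsection{Proof of Theorem \ref{t1}}
By Lemma~\ref{lift}, there is $\tilde g\in\Hh(D)$ with weak trace zero and $\tilde g-g_1\in X$. Add to it the solution with data $(f+\L\tilde g,0,g_2)$ from Theorem~\ref{t2}. \qed

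\begin{remark}\label{zero}
The proofs of comparison and existence use only that $a$ is bounded, satisfies \eqref{coer}, and has $a(h,h_+)=a(h_+,h_+)$. They therefore apply to $-\L+c$ for any $0\le c\in L^\infty(D)$.
\end{remark}

\section{The Perron-Wiener-Brelot solution}\label{s:perron}

\begin{lemma}\label{max}
Let $D$ be a product domain with $\partial U\in C^{1,1}$. If $u\in\W(D)\cap C(\overline D)$ and $\L u\ge0$, then $u\le\max_{\dhyp D}u$. Consequently, every $u\in\W(\Omega)$ with $\L u\le0$ is K-superharmonic.
\end{lemma}

\begin{proof}
Let $m>\max_{\dhyp D}u$. Put $D_j=U_j\times V_j$, where $U_j=\{x\in U:\operatorname{dist}(x,\partial U)>1/j\}$ and the smooth sets $V_j\Subset V$ exhaust $V$. For large $j$, $U_j$ is $C^{1,1}$, and its normal is that of $U$ at the nearest point of $\partial U$. So the sets $\dhyp D_j$ accumulate only on $\dhyp D$, and $u<m$ on $\dhyp D_j$ for large $j$. Theorem~\ref{t3} gives $u\le m$ in $D_j$. For the last assertion, apply this to $h-u$ with $h$ K-harmonic.
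\end{proof}

\subsection{Penalization}
Fix a product of two balls $D_0\supset\overline\Omega$. Let $q$ solve $-\L q=1$ with zero boundary data in a larger product of balls. Then $q$ is nonnegative and continuous on $\overline{D_0}$. For $f\in L^\infty(D_0)$, the \emph{potential} $Gf$ is the solution in $D_0$ with data $(f,0,0)$. It is continuous in $D_0$. It is also bounded, since Theorem~\ref{t3} gives $|Gf|\le\norm{f}_{L^\infty}q$.

Let $\phi$ be a potential or an element of $C_c^\infty(D_0)$, and let $E\subset D_0$ be measurable. By Remark~\ref{zero}, for each $k>0$ the equation
\begin{equation}\label{peneq}
\L u_k=k\mathbf 1_E\,(u_k-\phi)\quad\text{in }D_0
\end{equation}
has a solution with zero boundary data, and $|u_k|\le\sup|\phi|$. Thus $u_k$ is itself a potential, and it is K-harmonic outside $\overline E$.

We say that $E$ is \emph{thick} at $\xi_0\in D_0$ if $\pi_r^{-1}(E)$ fills at least half of $Q^-$, in measure, for all small $r$. This holds at every interior point of $E$.

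\begin{lemma}\label{pen}
If $E$ is thick at each point of a compact set $K\subset D_0$, then $u_k\to\phi$ uniformly on $K$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The function $z=u_k-\phi$ solves $-\L z+k\mathbf 1_Ez=\L\phi$ with zero boundary data. Testing with $z$ and using \eqref{sign} gives $\lambda\norm{z}_X^2+k\int_Ez^2\le\norm{\L\phi}_{X'}\norm{z}_X$. Hence $u_k\to\phi$ in $L^2(E)$.

Fix $\xi_0\in K$ and $\eps>0$, and put $m=\phi(\xi_0)+2\eps$. Choose $R\le1$ so small that $C_R\Subset D_0$, that $|\phi-\phi(\xi_0)|\le\eps$ in $C_R$, and that the thickness condition holds for $r\le R$. Then $\L u_k\ge0$ in $C_R\cap\{u_k>m\}$. For fixed $r\le R$ and all large $k$, the convergence in $L^2(E)$ shows that $u_k\circ\pi_r\le m$ on at least a quarter of $Q^-$. Let $\omega_k(r):=\sup_{C_r}(u_k-m)_+$. Apply Lemma~\ref{harnack} to $\omega_k(r)+m-u_k$, at the level $\omega_k(r)$. It gives a constant $c\in(0,1)$, independent of $r$ and $k$, such that
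\[
\omega_k(\theta r)\le(1-c)\,\omega_k(r)\qquad\text{for all }k\ge k_0(r).
\]
Choose $N$ with $2(1-c)^N\sup|\phi|\le\eps$, and use this for $r=R,\theta R,\dots,\theta^{N-1}R$. For large $k$ we get $u_k\le m+\eps\le\phi+4\eps$ in the neighbourhood $C_{\theta^NR}$ of $\xi_0$. The same argument applies to $-\phi$, and finitely many such neighbourhoods cover $K$.
\end{proof}

\begin{corollary}\label{cor}
\textup{(i)} The potentials are dense in $C(\overline\Omega)$.

\textup{(ii)} Let $B\Subset D_0$ be a product of two balls and $g\in C(\dhyp B)$. There is a unique $H^Bg\in C(\overline B)$ that is K-harmonic in $B$ and equals $g$ on $\dhyp B$.
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{pen} with $E=D_0$ and $\phi\in C_c^\infty(D_0)$.

For (ii), write $B=U\times V$ and take $E=D_0\setminus B$. Let $\xi_0\in\dhyp B$. If $v_0\in\partial V$, with outer normal $e$, then $\pi_r(t,y,w)\notin B$ whenever $w\cdot e\ge0$. Otherwise $x_0\in\partial U$ and $v_0\cdot\n\ge0$, and $\pi_r(t,y,w)\notin B$ whenever $t\le0$ and $y\cdot\n\le0$. So $E$ is thick on $\dhyp B$. By Lemma~\ref{pen}, the data $g$ for which $H^Bg$ exists are dense in $C(\dhyp B)$. By Lemmas~\ref{max} and~\ref{holder}, they form a closed set and the solution is unique.
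\end{proof}

\begin{proposition}\label{order}
For every bounded $g$ we have $\underline H_g\le\overline H_g$.
\end{proposition}

\begin{proof}
Let $u$ be in the upper class and $w$ in the lower class, and suppose that $w>u$ somewhere. For small $\eps>0$, the upper semicontinuous function $w-u-\eps q$ has a positive supremum $M$. Its upper limits at $\partial\Omega$ are nonpositive, so $M$ is attained at some $\xi_0\in\Omega$.

Take a product of balls $B$ with $\xi_0\in B\Subset\Omega$. By Hahn's insertion theorem for semicontinuous functions, there is $\psi\in C(\overline B)$ with $w-\eps q-M\le\psi\le u$. The definitions of K-super- and K-subharmonicity give
\[
H^B\psi\le u\quad\text{and}\quad w\le H^B\psi+\eps H^Bq+M\qquad\text{in }B.
\]
At $\xi_0$ these imply $q(\xi_0)\le H^Bq(\xi_0)$. On the other hand, $z:=q-H^Bq\ge0$ by Lemma~\ref{max}. So $z(\xi_0)=0$, and by Lemma~\ref{harnack} $z$ vanishes on the open set $\pi_r(Q^-)$ for small $r$. This contradicts $\L z=-1$.
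\end{proof}

\subsection{Resolutivity}

\begin{proposition}\label{sand}
Let $g\in C(\partial\Omega)$, let $\Omega'\Subset\Omega$ be open, and let $\eps>0$. There are $s,t\in\W(\Omega)$, in the upper and lower class of $g$ respectively, such that $\L s\le0\le\L t$ in $\Omega$, while $\L s=\L t=0$ and $s-t\le\eps$ in $\Omega'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{max}, the functions $g$ for which this holds for all $\Omega'$ and $\eps$ form a vector space. It is closed under uniform limits, as we may add constants to $s$ and $t$. By Corollary~\ref{cor}(i), it suffices to treat $g=\phi|_{\partial\Omega}$, where $\phi=Gf$ and $f\ge0$.

Let open sets $\Omega_j\Subset\Omega$ increase to $\Omega$. Let $s_j$ be the solution of \eqref{peneq} for $E=D_0\setminus\Omega_j$. Since $\partial\Omega$ lies in the interior of $E$, Lemma~\ref{pen} lets us choose $k$ so that $|s_j-\phi|\le1/j$ on $\partial\Omega$. Comparison for $-\L+k\mathbf 1_E$ gives $s_j\le\phi$, and then \eqref{peneq} gives $\L s_j\le0$. Hence $s_j+1/j$ is in the upper class.

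The functions $s_j$ are uniformly bounded, and $s_j$ is K-harmonic in $\Omega_j$. So a subsequence converges locally uniformly in $\Omega$ to a K-harmonic function $t$. Since $t\le\phi$, it is in the lower class. Take $s=s_j+1/j$ with $j$ large in this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
The two propositions give $t\le\underline H_g\le\overline H_g\le s\le t+\eps$ in $\Omega'$. Thus $g$ is resolutive. Moreover, $H_g$ is K-harmonic, being locally a uniform limit of K-harmonic functions.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
First let $\psi$ be bounded and lower semicontinuous on $\partial\Omega$. Choose continuous $g_j\uparrow\psi$. Then $H:=\lim H_{g_j}$ is K-harmonic, and $H\le\overline H_\psi$. Let open sets $\Omega_j\Subset\Omega$ increase to $\Omega$. Let $s_j$ be the upper function of Proposition~\ref{sand} for $g_j$, $\Omega_j$ and $2^{-j}\eps$, and put
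\[
s:=H+\sum_{j\ge1}(s_j-H_{g_j}).
\]
The terms are nonnegative, and the series converges locally uniformly. The partial sums are K-superharmonic by Lemma~\ref{max}, hence so is $s$. Since $s\ge s_j$ for every $j$, we have $s\in\mathscr U_\psi$. Thus $\overline H_\psi\le s\le H+\eps$ in $\Omega_1$. As $\eps$ and $\Omega_1$ are arbitrary, $\overline H_\psi=H$ is K-harmonic.

Now let $g$ be bounded. Any $u\in\mathscr U_g$ lies in $\mathscr U_\psi$ for the lower semicontinuous function $\psi(\xi_0)=\min\{\sup g,\liminf_{\xi\to\xi_0}u(\xi)\}$. Therefore
\[
\overline H_g=\inf\{\overline H_\psi:\ \psi\text{ lower semicontinuous},\ g\le\psi\le\sup g\}.
\]
This is a bounded, downward directed family of K-harmonic functions. Choose a decreasing sequence in it that tends to the infimum on a countable dense set. Its limit is K-harmonic, and by continuity lies below every member of the family. Hence it equals $\overline H_g$. Finally, $\underline H_g=-\overline H_{-g}$. \qed

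\appendix
\section{Reduction to zero lateral data}

One cannot simply subtract $g_1\in\Hh(D)$ in Theorem~\ref{t1}, because its boundary values are not known a priori to lie in $L^2_\n(\Gamma_+)$. We first cut it off near $\Gamma$. This needs a Hardy inequality at $\partial U\times\partial V$, which we prove with a multiplier. A similar multiplier argument is used near the grazing set in \cite{NV}.

\begin{lemma}\label{lift}
Let $\partial U$ be $C^{1,1}$ and $g\in\Hh(D)$. There is $\tilde g\in\Hh(D)$ with weak trace zero and $\tilde g-g\in X$.
\end{lemma}

\begin{proof}
If $g$ vanishes near $\overline U\times\partial V$, take $\tilde g=0$. If it vanishes near $\partial U\times\overline V$, take $\tilde g=g$. By a partition of unity, we may thus assume that $g$ is supported in a small neighbourhood of a point $(x_0,v_0)\in\partial U\times\partial V$. We work only near this point.

\emph{Coordinates.} Let $\tau=\operatorname{dist}(x,\partial U)$, so that $\nabla\tau$ is Lipschitz. Near $v_0$, the set $V$ is a Lipschitz epigraph in an open set of unit directions $e$. Choose $e$ so that $\kappa:=e\cdot\nabla\tau$ stays away from zero near $x_0$. Write $v=v'+se$ with $v'\in\partial V$ and $s>0$. These coordinates are bi-Lipschitz, and $dv=dv'ds$, where $dv'$ is Lebesgue measure projected along $e$. Put
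\[
\alpha=v'\cdot\nabla\tau,\qquad\ell=(\alpha^2+\tau^{2/3})^{1/2},\qquad r=(\tau/\ell)^{1/2},\qquad
\sigma=\frac sr,\qquad y=\Big(\frac\alpha\ell,\frac{\kappa r}\ell\Big).
\]
Then $r\le\tau^{1/3}\le\ell\le C$ and $T\tau=\alpha+\kappa s=\ell(y_1+y_2\sigma)$. Distinguishing $|\alpha|\ge\tau^{1/3}$ from $|\alpha|<\tau^{1/3}$, we see that $1/C\le|y|\le C$.

Consider the layer $\Sigma=\{r\le s\le2r\}$. Regard a smooth function $F(\sigma,y)$ as a function of $(\tau,\alpha,\kappa,s)$. On $\Sigma$ its partial derivatives are $O(1/\tau)$, $O(1/\ell)$, $O(1)$ and $O(1/r)$ respectively. Also $Ts=0$, while $T\alpha$, $T\kappa$, $\nabla_v\alpha$ and $\nabla_vs$ are bounded. Hence, on $\Sigma$,
\begin{equation}\label{der}
\nabla_vF=O(1/r),\qquad TF=(\alpha+\kappa s)\,\partial_\tau F+O(1/\ell)=O(1/r^2).
\end{equation}

\emph{A Hardy inequality.} We show that $g/r\in L^2(\Sigma)$. Fix a nonzero $0\le\omega\in C_c^\infty(1,2)$, and let
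\[
\mu:=\frac{\omega(\sigma)(y_1+y_2\sigma)}{\int\omega(t)(y_1+y_2t)^2\,dt}.
\]
Then $\mu\,T\tau\ge0$ and $\int(\alpha+\kappa s)\mu\,ds=r\ell=(\tau\ell)^{1/2}$. Differentiate the last identity in $\tau$ and use \eqref{der} and $\partial_\tau\ell\ge0$. In a small enough neighbourhood we get
\[
\int T\mu\,ds\ge\frac1{2r}-C\ge\frac1{4r}.
\]
For fixed $(x,v')$ let $g_0=g|_{s=0}$ and $J=\int|\partial_sg|^2ds$. On $\Sigma$ we have $|g-g_0|^2\le2rJ$. So \eqref{der} gives
\[
\int g^2\,T\mu\,ds\ge\frac{g_0^2}{4r}-\frac Cr\big(|g_0|\sqrt{rJ}+rJ\big)\ge\frac{g_0^2}{8r}-CJ\ge\frac1{16}\int_r^{2r}\frac{g^2}{r^2}\,ds-CJ .
\]
Let $\chi=\chi(\tau)$ be smooth and nondecreasing, with $0\le\chi\le1$ and $\chi=0$ near $0$. Then $Y:=\norm{\chi g/r}_{L^2(\Sigma)}$ is finite, and $\chi^2T\mu\le T(\chi^2\mu)$. Multiply the last display by $\chi^2$ and integrate in $(x,v')$. By \eqref{chain} and \eqref{der},
\[
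\tfrac1{16}Y^2\le-2\pair{Tg,\chi^2\mu g}+C\norm{\nabla_vg}^2
\le C\norm{Tg}_{X'}\big(\norm{\nabla_vg}+Y\big)+C\norm{\nabla_vg}^2 .
\]
This bounds $Y$ independently of $\chi$. Letting $\chi\uparrow1$ proves that $g/r\in L^2(\Sigma)$.

\emph{The cutoff.} Let $\vartheta=\vartheta(\sigma)$ be smooth, equal to $1$ for $\sigma\le1$ and to $0$ for $\sigma\ge2$. Put $\tilde g=\vartheta g$. By \eqref{der} and the Hardy inequality, $\nabla_v\tilde g\in L^2$. Since $\vartheta=1$ near $s=0$, we have $\tilde g-g\in X$. For $\varphi\in C_c^\infty(D)$,
\[
\Big|\int_D\tilde g\,T\varphi\Big|=\Big|\pair{Tg,\vartheta\varphi}+\int_Dg\varphi\,T\vartheta\Big|
\le C\big(\norm{Tg}_{X'}+\norm{g/r}_{L^2(\Sigma)}\big)\big(\norm{\varphi}_X+\norm{\varphi/s}_{L^2(\Sigma)}\big).
\]
The one-dimensional Hardy inequality in $s$ bounds the last factor by $C\norm{\varphi}_X$. Thus $T\tilde g\in X'$. Finally, $\tilde g=0$ where $s\ge2\tau^{1/3}$. So $\tilde g$ vanishes near every compact subset of $\Gamma$, and its weak trace is zero.
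\end{proof}

\end{document}
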